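\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\D}{\mathscr D}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\h}{\mathrm H}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\Sg}{\mathrm{Sg}}
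\newcommand{\agk}{\mathrm{agk}}
\newcommand{\fg}{\mathrm{fg}}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\per}{\mathsf{per}}
\newcommand{\thick}{\mathsf{thick}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\lten}{\otimes^{\mathbf L}}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{A localisation theorem for singularity categories without ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an arbitrary recollement of $\D(A)$ in terms of $\D(B)$ and $\D(C)$, where $A$, $B$ and $C$ are module-finite algebras over a commutative noetherian ring, or non-positive proper dg algebras. We show that the singularity categories of $A$ and $C$ have a canonical common subcategory, and that the three singularity categories form a short exact sequence modulo this subcategory. It vanishes exactly when the recollement extends one step downwards, the case treated by Jin, Yang and Zhou. We also give a version in which $B$ need not be proper. For general proper dg algebras the sequence is always left exact, and an example shows that it need not be short exact.
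\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Buchweitz \cite{Bu} and Orlov \cite{Or} attach to a right noetherian ring $A$ its \emph{singularity category}
\[
\D_\sg(A)=\D^b(\fmod A)/\mathrm K^b(\proj A).
\]
We study how this category decomposes along a recollement \cite{BBD} of unbounded derived categories
\begin{equation}\label{rec}
\xymatrix@C=4pc{\D(B)\ar[r]|{i_*}&\D(A)\ar@/_1pc/[l]_{i^*}\ar@/^1pc/[l]^{i^!}\ar[r]|{j^*}&\D(C).\ar@/_1pc/[l]_{j_!}\ar@/^1pc/[l]^{j_*}}
\end{equation}
Our main result puts no condition on the recollement.

\begin{Thm}\label{thm:intro}
Let $A$, $B$ and $C$ be module-finite algebras over a commutative noetherian ring $k$, related by a recollement \eqref{rec}. Let $\cK$ be the thick subcategory of $\D_\sg(C)$ generated by $j^*A$. Then $j_!$ induces a fully faithful functor $\cK\to\D_\sg(A)$, and $i_*$ and $j^*$ induce a short exact sequence of triangulated categories
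\begin{equation}\label{main}
\D_\sg(B)\longrightarrow\D_\sg(A)/j_!\cK\longrightarrow\D_\sg(C)/\cK .
\end{equation}
\end{Thm}

Thus $\D_\sg(A)$ always has a filtration with successive quotients
\[
\cK,\qquad \D_\sg(B),\qquad \D_\sg(C)/\cK .
\]
In other words, $\D_\sg(C)$ is cut into two pieces and $\D_\sg(B)$ is placed between them. We call $\cK$ the \emph{defect} of the recollement. It is zero if and only if $j^*A$ is perfect, that is, if and only if the recollement extends one step downwards. In that case Theorem~\ref{thm:intro} is the localisation theorem of Jin, Yang and Zhou \cite[Theorem 1.1]{JYZ}. The example in \cite[Remark 4.3]{JYZ} shows that some correction is needed in general, and $\cK$ is the least one for which $i_*$ and $j^*$ induce functors at all (Remark~\ref{rem:minimal}).

Sun, Zhang and Zhang \cite[Corollaries 1.3 and 1.6]{SZZ} extended the theorem of \cite{JYZ} to approximable categories and to big singularity categories. For rings, their results still require $j^*A$ to have finite projective dimension, as does Chen's earlier theorem on idempotents \cite[Theorem 3.1]{Ch10}. For stratifying ideals we obtain the following.

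\begin{Cor}\label{cor:intro}
Let $A$ be a right noetherian ring and $AeA$ a stratifying ideal. Then there is a short exact sequence
\[
\D_\sg(A/AeA)\longrightarrow\D_\sg(A)/\thick(AeA)\longrightarrow\D_\sg(eAe)/\thick(Ae),
\]
and the subcategories $\thick(Ae)\subset\D_\sg(eAe)$ and $\thick(AeA)\subset\D_\sg(A)$ are equivalent up to direct summands.
\end{Cor}

The theorem of Jin, Yang and Zhou holds for all proper dg algebras \cite[Theorem 4.1]{JYZ}, so one may ask whether Theorem~\ref{thm:intro} does too. The answer is as follows.

\begin{Thm}[Theorems~\ref{thm:main} and~\ref{thm:counter}]
For every recollement \eqref{rec} of proper dg algebras, the functor $\cK\to\D_\sg(A)$ is fully faithful and \eqref{main} is left exact. The sequence is short exact if $B$ and $C$ are non-positive, or if the recollement extends one step in either direction. There is an example with $B=k$ a field, and with $A$ and $C$ finite-dimensional and concentrated in degrees $0$ and $1$, in which it is not short exact, even up to direct summands.
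\end{Thm}

An arbitrary idempotent of a finite-dimensional algebra gives a recollement in which $B$ is non-positive but usually not proper. We can dispense with the properness of $B$ as well. For any dg algebra $B$, let $\cM(B)$ be the thick subcategory of $\D(B)$ generated by the perfect derived category $\per(B)$ and the category $\D_\fg(B)$ of dg modules with finitely generated total cohomology over $k$. Put
\[
\D_\sg(B)=\cM(B)/\per(B),\qquad \D_\agk(B)=\cM(B)/\D_\fg(B).
\]
The first is the usual singularity category if $B$ is proper. The second is the AGK-category of \cite{JYZ} if $B$ is homologically smooth over a field; compare the cosingularity categories of \cite{GS}.

\begin{Thm}[Theorem~\ref{thm:four}]
Let \eqref{rec} be a recollement of dg algebras with $A$ proper and with $B$ and $C$ non-positive. Then there are triangulated categories $\cK$, $\cL$, $\cQ$, $\cW$ and short exact sequences
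\[
\begin{array}{ll}
\cK\to\D_\sg(C)\to\cQ,\qquad&\cK\to\cW\to\D_\sg(B),\\[2pt]
\cL\to\D_\sg(A)\to\cQ,&\cL\to\cW\to\D_\agk(B).
\end{array}
\]
\end{Thm}

If $B$ is proper, then $\cW=\cL$ and we get back the filtration above. If $\D_\sg(A)=0$, we get an equivalence up to direct summands between $\D_\sg(C)$ and $\D_\agk(B)$. For idempotents this is a theorem of Kalck and Yang \cite[Theorem 1.2]{KY18}; see also \cite{TV}.

We also remove the algebraicity assumption from \cite[Theorem 1.3]{JYZ} (Theorem~\ref{thm:firstrow}). Sections~\ref{s:agk} and~\ref{s:rings} contain analogues of Theorem~\ref{thm:intro} for AGK-categories, for big singularity categories of arbitrary rings, and for coherent rings.

\subsection*{Notation}
We fix a commutative noetherian ring $k$. Categories and functors are $k$-linear, subcategories are full and closed under isomorphisms, and modules are right modules unless stated otherwise. Triangle quotients are formed in a larger universe if necessary.

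Let $\cX\xra{F}\cY\xra{G}\cZ$ be triangle functors with $F$ fully faithful and $GF=0$. The sequence is \emph{left exact} if $F\cX$ is the kernel of $G$. It is \emph{short exact} if $\cY/F\cX\to\cZ$ is an equivalence; as in \cite{JYZ}, we do not require $F\cX$ to be closed under direct summands. It is \emph{short exact up to direct summands} if $\cY/F\cX\to\cZ$ is an equivalence up to direct summands, that is, if it is fully faithful and each object of $\cZ$ is a direct summand of an object in its image.

\section{Finiteness conditions in a recollement of dg algebras}

This section determines which finiteness conditions the six functors preserve.

\subsection{Recollements}
A recollement of $\T$ in terms of $\T'$ and $\T''$ consists of triangle functors $i_*\colon\T'\to\T$ and $j^*\colon\T\to\T''$ with $j^*i_*=0$, belonging to adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$. The functors $i_*$, $j_!$ and $j_*$ are fully faithful, and for $X\in\T$ the units and counits form triangles
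\begin{equation}\label{tri}
j_!j^*X\to X\to i_*i^*X\to,\qquad\quad i_*i^!X\to X\to j_*j^*X\to .
\end{equation}
For triangulated subcategories $\cU\subset\T''$ and $\cV\subset\T'$ put
\[
[\cU,\cV]=\{X\in\T\mid j^*X\in\cU,\ i^*X\in\cV\}.
\]
By \eqref{tri}, this is the triangulated subcategory generated by $j_!\cU$ and $i_*\cV$. It is thick if $\cU$ and $\cV$ are. The sequence
\begin{equation}\label{glue}
\cU\xra{j_!}[\cU,\cV]\xra{i^*}\cV
\end{equation}
is short exact, because its second functor has kernel $j_!\cU$ and a fully faithful right adjoint.

We write $\T^c$ for the subcategory of compact objects. For a dg algebra $A$ we have $\D(A)^c=\per(A)=\thick(A)$; see \cite[Section 5]{Ke}.

\begin{Thm}[{\cite[Theorem 2.1]{Ne92}, \cite[Theorem 4.3.3]{Ne01}}]\label{thm:neeman}
In a recollement of compactly generated triangulated categories:
\begin{itemize}
\item[(a)] $j_!$ and $i^*$ restrict to a sequence $\T''^c\to\T^c\to\T'^c$ which is short exact up to direct summands;
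\item[(b)] every morphism $P\to j_!M$ with $P\in\T^c$ and $M\in\T''$ factors through an object of $j_!\T''^c$.
\end{itemize}
\end{Thm}

\subsection{Finiteness conditions}
Let $A$ be a dg $k$-algebra. We define $\D^{\le n}(A)$, $\D^{\ge n}(A)$, $\D^-(A)$ and $\D^+(A)$ by the usual vanishing conditions on cohomology. Let $\D_\lf(A)$ consist of those $X$ for which each $\h^p(X)$ is finitely generated over $k$, and put $\D_\lf^\pm=\D_\lf\cap\D^\pm$. Thus $\D_\fg=\D^-_\lf\cap\D^+_\lf$.

We call $A$ \emph{proper} if $A\in\D_\fg(A)$, and \emph{non-positive} if $A\in\D^{\le0}(A)$. In the latter case $(\D^{\le0}(A),\D^{\ge0}(A))$ is a $t$-structure (see \cite[Proposition 2.1]{KY16}), and $\D^{\le0}(A)$ is generated by $A$ under direct sums, extensions and $[1]$.

\begin{Lem}\label{lem:detect}
In any recollement \eqref{rec} of dg algebras, $j^*$ preserves each of $\D^-$, $\D^+$ and $\D_\lf$, and $i_*$ preserves and detects each of them.
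\end{Lem}

\begin{proof}
By d\'evissage, $X$ has one of these properties if and only if the graded module $\bigoplus_p\Hom(P,X[p])$ has the corresponding property for every perfect $P$. It suffices to test one $P$ which generates the perfect derived category as a thick subcategory. Now
\[
\h^p(j^*X)=\Hom(j_!C,X[p]),\qquad \h^p(i_*Y)=\Hom(i^*A,Y[p]),
\]
and Theorem~\ref{thm:neeman}(a) gives $j_!C\in\per(A)$ and $\thick(i^*A)=\per(B)$.
\end{proof}

In particular, if $A$ is proper, then so is $C\cong j^*j_!C$. For the other four functors we use the following hypothesis:
\begin{equation}\label{H}\tag{H}
B\text{ and }C\text{ are non-positive, and }A\in\D^-_\lf(A).
\end{equation}

\begin{Lem}\label{lem:bounds}
Assume \eqref{H}. Then $j_!$ and $i^*$ preserve $\D^-_\lf$, and $j_*$ and $i^!$ send $\D_\fg$ into $\D^+_\lf$. In particular, $\cM(B)\subset\D^-_\lf(B)$.
\end{Lem}

\begin{proof}
Lemma~\ref{lem:detect} gives $C\cong j^*j_!C\in\D^-_\lf(C)$. Let $M\in\D^-_\lf(C)$ and $n\in\mathbb Z$. By repeatedly killing the top cohomology with shifted free modules of finite rank, we obtain a triangle
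\begin{equation}\label{approx}
Q_n\to M\to R_n\to\qquad\text{with }Q_n\in\per(C),\quad R_n\in\D^{\le-n}(C).
\end{equation}
Choose $c$ with $j_!C\in\D^{\le c}(A)$. Since $j_!$ preserves direct sums, $j_!R_n\in\D^{\le c-n}(A)$. Hence $\h^p(j_!M)\cong\h^p(j_!Q_n)$ for $p>c-n+1$. As $n$ is arbitrary, $j_!M\in\D^-_\lf(A)$.

Let $M'\in\D_\fg(C)$. Then $\h^p(j_*M')=\Hom(j^*A,M'[p])$, and $j^*A\in\D^-_\lf(C)$. So this module vanishes for $p\ll0$. Apply \eqref{approx} to $M=j^*A$. For fixed $p$ and large $n$ the module is $\Hom(Q_n,M'[p])$, which is finitely generated.

The assertions on $i^*$ and $i^!$ now follow from \eqref{tri} and Lemma~\ref{lem:detect}. The last assertion holds because $\per(B)=\thick(i^*A)$.
\end{proof}

The proof of part (b) below borrows the construction of intermediate extensions from \cite[Section 1.4]{BBD}.

\begin{Prop}\label{prop:trunc}
Assume \eqref{H}.
\begin{itemize}
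\item[(a)] Every morphism $i_*Z\to Y$ with $Z\in\D^-_\lf(B)$ and $Y\in\D_\fg(A)$ factors through an object of $i_*\D_\fg(B)$.
\item[(b)] The functor $j^*\colon\D_\fg(A)\to\D_\fg(C)$ is dense.
\end{itemize}
\end{Prop}

\begin{proof}
(a) By Lemma~\ref{lem:bounds}, $i^!Y\in\D^{\ge n}(B)$ for some $n$. So the adjoint morphism $Z\to i^!Y$ factors through $\tau_{\ge n}Z\in\D_\fg(B)$.

(b) Let $M\in\D_\fg(C)$ and put $L=i^*j_*M$. The triangle $j_!M\to j_*M\to i_*L\to$ and Lemmas~\ref{lem:detect} and~\ref{lem:bounds} show that $L\in\D_\lf(B)$. The octahedral axiom for $j_*M\to i_*L\to i_*\tau_{>0}L$ gives an object $X$ and triangles
\[
X\to j_*M\to i_*\tau_{>0}L\to,\qquad\quad j_!M\to X\to i_*\tau_{\le0}L\to .
\]
The first shows that $X\in\D^+_\lf(A)$, and the second that $X\in\D^-_\lf(A)$. Hence $X\in\D_\fg(A)$, and $j^*X\cong M$.
\end{proof}

\subsection{The recollement of an idempotent}\label{ss:idem}
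We recall a standard construction; compare \cite{KY16,KY18}. Let $e$ be an idempotent cocycle of degree $0$ in a dg algebra $A$, and put $C=eAe$. The functor $j^*\colon X\mapsto Xe$ has fully faithful adjoints $j_!={?}\lten_CeA$ and $j_*=\RHom_C(Ae,?)$. Its kernel is compactly generated by
\[
L=\Cone(Ae\lten_CeA\to A),
\]
so it is equivalent to $\D(B)$ for a dg algebra $B$, by \cite[Theorem 4.3]{Ke}. This gives a recollement \eqref{rec} with $i_*B=L$ and $\h^p(B)=\Hom(L,L[p])=\h^p(L)$. If $A$ is non-positive, then so are $B$ and $C$.

The ideal $AeA$ is \emph{stratifying} if $Ae\lten_CeA\to AeA$ is a quasi-isomorphism. In that case one can take $B=A/AeA$, with $i_*$ the restriction functor.

\section{Exact sequences of triangle quotients}

Here we develop the formal part of the argument. We use freely that, for triangulated subcategories $\cU\subset\cV\subset\cY$, the sequence $\cV/\cU\to\cY/\cU\to\cY/\cV$ is short exact.

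\begin{Lem}[{\cite[Lemma 4.7.1]{Kr}}]\label{lem:verdier}
Let $F\colon\cX\to\cY$ be a fully faithful triangle functor, and let $\cU\subset\cX$ and $\cV\subset\cY$ be triangulated subcategories with $F\cU\subset\cV$. Assume that every morphism from $\cV$ to $F\cX$ factors through $F\cU$, or that every morphism from $F\cX$ to $\cV$ does. Then $\cX/\cU\to\cY/\cV$ is fully faithful.
\end{Lem}

The cited statement has $\cU=F^{-1}\cV$. Under our assumption every object of $F^{-1}\cV$ is a direct summand of an object of $\cU$, so the two quotients of $\cX$ agree. The next lemma is a variant of \cite[Lemma 3.2]{KY16}.

\begin{Lem}\label{lem:third}
Let $\cX\xra{F}\cY\xra{G}\cZ$ be short exact (up to direct summands), and let $\cV\subset\cY$ be a triangulated subcategory containing $F\cX$. Then $\cY/\cV\to\cZ/\thick(G\cV)$ is an equivalence (up to direct summands).
\end{Lem}

\begin{proof}
After factoring out $F\cX$, we may assume that $G$ is fully faithful. Then every object of $\thick(G\cV)$ is a direct summand of an object of $G\cV$, so Lemma~\ref{lem:verdier} gives full faithfulness. Density (up to direct summands) is inherited from $G$.
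\end{proof}

\subsection{The first row}
The following result is proved in \cite[Theorem 1.3]{JYZ} for algebraic categories. In \cite[Theorem 1.1(1)]{SZZ} it is proved for pre-approximable categories, under a finiteness condition on $\cS''$.

\begin{Thm}\label{thm:firstrow}
Consider a recollement of compactly generated triangulated categories. Let $\cS'\subset\T'$, $\cS\subset\T$ and $\cS''\subset\T''$ be triangulated subcategories containing the compact objects. If $j_!$ and $i^*$ restrict to a sequence $\cS''\to\cS\to\cS'$ which is short exact (up to direct summands), then
\[
\cS''/\T''^c\longrightarrow\cS/\T^c\longrightarrow\cS'/\T'^c
\]
is short exact (up to direct summands).
\end{Thm}

\begin{proof}
The first functor is fully faithful by Theorem~\ref{thm:neeman}(b) and Lemma~\ref{lem:verdier}. The quotient by its image is $\cS/\cV$, where $\cV$ is the triangulated subcategory generated by $j_!\cS''$ and $\T^c$. By Theorem~\ref{thm:neeman}(a), $\thick(i^*\cV)=\T'^c$. Now apply Lemma~\ref{lem:third}.
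\end{proof}

\subsection{The second row}
Consider any recollement of $\T$ in terms of $\T'$ and $\T''$. Fix thick subcategories $\cF'\subset\T'$, $\cF\subset\T$ and $\cF''\subset\T''$ such that
\begin{equation}\label{F}\tag{F}
\cF'=\{Y\in\T'\mid i_*Y\in\cF\}\qquad\text{and}\qquad j^*\cF\subset\cF''.
\end{equation}
For a thick subcategory $\cE\subset\cF''$, put $\cF_\cE=\{X\in\cF\mid j^*X\in\cE\}$. In particular, $\cF_0=i_*\cF'$.

\begin{Lem}\label{lem:criterion}
Assume that $j_!\cE\subset\cF$. Then the functor $\cF/\cF_\cE\to\cF''/\cE$ induced by $j^*$ is fully faithful if and only if every morphism $i_*i^*X\to Y$ with $X,Y\in\cF$ factors through an object of $\cF_\cE$.
\end{Lem}

\begin{proof}
Put $\overline\T=\T/\cF_\cE$. Since $j_!\cE\subset\cF_\cE$ and $j^*\cF_\cE\subset\cE$, the pair $(j_!,j^*)$ descends, with its unit and counit, to an adjoint pair between $\T''/\cE$ and $\overline\T$. So for $X,Y\in\cF$, the map on morphisms induced by $j^*$ is identified with
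\[
\Hom_{\overline\T}(X,Y)\longrightarrow\Hom_{\overline\T}(j_!j^*X,Y).
\]
By \eqref{tri}, these maps are all bijective if and only if $\Hom_{\overline\T}(i_*i^*X,Y)=0$ for all $X,Y\in\cF$.

An element of the latter group is a fraction $u^{-1}f$, where $f\colon i_*i^*X\to Y'$ is a morphism of $\T$ and $u\colon Y\to Y'$ has its cone in $\cF_\cE$. Thus $Y'\in\cF$. Finally, a morphism of $\T$ vanishes in $\overline\T$ exactly when it factors through $\cF_\cE$.
\end{proof}

Now fix in addition thick subcategories $\cP'\subset\cF'$, $\cP\subset\cF$ and $\cP''\subset\cF''$ such that
\begin{equation}\label{P}\tag{P}
\begin{gathered}
j_!\cP''\subset\cP,\qquad\thick(i^*\cP)=\cP',\\
\text{and every morphism from $\cP$ to $j_!\cF''$ factors through $j_!\cP''$.}
\end{gathered}
\end{equation}
Condition \eqref{F} involves only the second row of the recollement, and \eqref{P} only the first. Call a thick subcategory $\cE\subset\cF''$ \emph{adapted} if
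\[
j^*\cP\subset\cE\qquad\text{and}\qquad j_!\cE\subset\cF.
\]
Such a subcategory contains $\cP''=j^*j_!\cP''$.

\begin{Prop}\label{prop:abstract}
The subcategory $\thick(j^*\cP)$ is adapted. Let $\cE$ be any adapted subcategory, and put $\cK=\cE/\cP''$.
\begin{itemize}
\item[(a)] $j_!$ induces a fully faithful functor $\cK\to\cF/\cP$.
\item[(b)] $i_*$ and $j^*$ induce a left exact sequence
\[
\cF'/\cP'\longrightarrow(\cF/\cP)/j_!\cK\longrightarrow(\cF''/\cP'')/\cK=\cF''/\cE.
\]
The quotient of the middle term by the left term is $\cF/\cF_\cE$.
\item[(c)] If $\cF'\to\cF\to\cF''$ is short exact, then so is the sequence in \textup{(b)}.
\end{itemize}
\end{Prop}

\begin{proof}
Let $P\in\cP$. Then $i^*P\in\cP'\subset\cF'$, so both $P$ and $i_*i^*P$ lie in $\cF$. By \eqref{tri}, so does $j_!j^*P$. Hence $\thick(j^*\cP)$ is adapted.

(a) This follows from \eqref{P} and Lemma~\ref{lem:verdier}.

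(b) The middle term is $\cF/\cS$ with $\cS=\thick(\cP\cup j_!\cE)$. We claim that
\[
\cS=[\cE,\cP'].
\]
The right-hand side is thick and contains $\cP$ and $j_!\cE$. Conversely, for $P\in\cP$ the category $\cS$ contains $P$ and $j_!j^*P$, and hence $i_*i^*P$. By \eqref{P} it then contains $i_*\cP'$. This proves the claim.

It follows that both functors are well defined. A morphism $S\to i_*Y$ with $S\in\cS$ factors through $i_*i^*S\in i_*\cP'$. So the first functor is fully faithful by Lemma~\ref{lem:verdier}.

The kernel of the second functor is $\cF_\cE/\cS$, which contains the image of the first. Let $X\in\cF_\cE$. Then $j_!j^*X\in\cS\subset\cF$. By \eqref{tri} and \eqref{F}, we have $i^*X\in\cF'$, and $X\cong i_*i^*X$ in $\cF/\cS$. Thus the image equals the kernel, and the quotient is $\cF/\cF_\cE$.

(c) Apply Lemma~\ref{lem:third} to $\cV=\cF_\cE$, noting that $j^*\cF_\cE=\cE$.
\end{proof}

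\section{The localisation theorem for an arbitrary recollement}

We now combine the two preceding sections. Up to direct summands, results of the following kind appear in \cite[Theorem 1.2(1)]{SZZ}; see also \cite{CSZ}, and \cite[Lemma 2.2]{Ch09} for idempotents.

\begin{Prop}\label{prop:fg}
Under \eqref{H}, the sequence $\D_\fg(B)\xra{i_*}\D_\fg(A)\xra{j^*}\D_\fg(C)$ is short exact.
\end{Prop}

\begin{proof}
The categories $\D_\fg$ satisfy \eqref{F} by Lemma~\ref{lem:detect}. Lemma~\ref{lem:bounds} and Proposition~\ref{prop:trunc}(a) verify the criterion of Lemma~\ref{lem:criterion} for $\cE=0$. Density is Proposition~\ref{prop:trunc}(b).
\end{proof}

\subsection{Proper dg algebras}
For a recollement of proper dg algebras, the categories $\D_\fg$ and $\per$ satisfy \eqref{F} and \eqref{P}, by Lemma~\ref{lem:detect} and Theorem~\ref{thm:neeman}. A thick subcategory $\cE\subset\D_\fg(C)$ is then adapted if and only if $j^*A\in\cE$ and $j_!\cE\subset\D_\fg(A)$. The next result contains Theorem~\ref{thm:intro}.

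\begin{Thm}\label{thm:main}
Let \eqref{rec} be a recollement of proper dg $k$-algebras. Let $\cE$ be an adapted subcategory, for instance $\thick(j^*A)$, and put $\cK=\cE/\per(C)$. Then $j_!$ induces a fully faithful functor $\cK\to\D_\sg(A)$, and the sequence
\[
\D_\sg(B)\xra{\ i_*\ }\D_\sg(A)/j_!\cK\xra{\ j^*\ }\D_\sg(C)/\cK
\]
is left exact. It is short exact in each of the following cases:
\begin{itemize}
\item[(a)] $B$ and $C$ are non-positive;
\item[(b)] the recollement extends one step downwards or upwards, that is, $j_*$ has a right adjoint or $j_!$ has a left adjoint.
\end{itemize}
\end{Thm}

\begin{proof}
By Proposition~\ref{prop:abstract}, it suffices to show that $\D_\fg(B)\to\D_\fg(A)\to\D_\fg(C)$ is short exact in the two cases. For (a) this is Proposition~\ref{prop:fg}.

In case (b), one of $j_*$ and $j_!$ has adjoints on both sides. Call it $G$, and call its left adjoint $F$. As $G$ preserves direct sums, $FA$ is compact. The formula $\h^p(GM)=\Hom(FA,M[p])$ shows that $G$ preserves $\D_\fg$. Thus $j^*\colon\D_\fg(A)\to\D_\fg(C)$ has a fully faithful adjoint, and so it is the quotient by its kernel $i_*\D_\fg(B)$.
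\end{proof}

\begin{Rem}\label{rem:minimal}
Take $\cE=\thick(j^*A)$, so that $\cK$ is the defect. Suppose that $\cX$ and $\cY$ are thick subcategories for which $i_*$ and $j^*$ induce functors
\[
\D_\sg(B)\to\D_\sg(A)/\cX\to\D_\sg(C)/\cY.
\]
Then $\cY$ contains $j^*A$. Also $\cX$ contains $i_*i^*A$, which is isomorphic to $j_!j^*A[1]$ in $\D_\sg(A)$. Hence $\cK\subset\cY$ and $j_!\cK\subset\cX$. Moreover, $\cK=0$ if and only if the recollement extends one step downwards, by \cite[Lemma 2.11]{JYZ}.
\end{Rem}

\begin{Ex}
Let $k$ be a field. Take the quiver $1\xra{\beta}2\xra{\gamma}3$, add a loop at each vertex, and let $A$ be its algebra with radical square zero. We compose paths from left to right. For $e=e_1+e_3$ we have $C=eAe=C_1\times C_3$, and each of $C_1$, $C_3$ and $B=A/AeA$ is isomorphic to $k[x]/(x^2)$.

We have $Ae=C\oplus k\gamma$, $eA=C\oplus k\beta$ and $k\gamma\lten_Ck\beta=0$, so $AeA$ is stratifying. Since $k\gamma$ is the simple $C_3$-module, $\cK=\D_\sg(C_3)$. The filtration of $\D_\sg(A)$ therefore has successive quotients $\D_\sg(C_3)$, $\D_\sg(B)$ and $\D_\sg(C_1)$, all of them non-zero.
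\end{Ex}

\begin{Cor}
Let \eqref{rec} be a recollement of proper dg algebras with $B$ and $C$ non-positive. Assume that $\D_\sg(A)\neq0$ has no thick subcategories other than $0$ and itself. Then one of $\D_\sg(B)$ and $\D_\sg(C)$ is zero, and the other is equivalent to $\D_\sg(A)$ up to direct summands.
\end{Cor}

\begin{proof}
If the defect $\cK$ is non-zero, then $\D_\sg(A)/j_!\cK=0$. Hence $\D_\sg(B)=0$ and $\cK=\D_\sg(C)$, and $j_!$ gives the required equivalence. If $\cK=0$, then $\D_\sg(B)$ is a thick subcategory of $\D_\sg(A)$ with quotient $\D_\sg(C)$.
\end{proof}

\subsection{The case where $B$ is not proper}

\begin{Thm}\label{thm:four}
Let \eqref{rec} be a recollement of dg $k$-algebras with $A$ proper and with $B$ and $C$ non-positive. Put $\cE=\thick(j^*A)$ and $\cV=\thick(\{A\}\cup i_*\D_\fg(B))$, and
\[
\cK=\cE/\per(C),\quad \cQ=\D_\fg(C)/\cE,\quad \cL=\cV/\per(A),\quad \cW=[\cE,\cM(B)]/\per(A).
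\]
Then there are short exact sequences
\[
\begin{array}{ll}
\textup{(1)}\ \ \cK\to\D_\sg(C)\to\cQ,\qquad&\textup{(3)}\ \ \cK\xra{j_!}\cW\xra{i^*}\D_\sg(B),\\[3pt]
\textup{(2)}\ \ \cL\to\D_\sg(A)\xra{j^*}\cQ,&\textup{(4)}\ \ \cL\to\cW\to\D_\agk(B).
\end{array}
\]
In \textup{(4)}, the equivalence $\D_\agk(B)\simeq\cW/\cL$ is induced by $i_*$.
\end{Thm}

\begin{proof}
Hypothesis \eqref{H} holds, and
\[
\per(C)\subset\cE\subset\D_\fg(C),\qquad\per(A)\subset\cV\subset\D_\fg(A)\cap[\cE,\cM(B)].
\]
This gives (1). By Proposition~\ref{prop:fg} and Lemma~\ref{lem:third}, $j^*$ induces an equivalence $\D_\fg(A)/\cV\simeq\cQ$. This gives (2), and shows that
\begin{equation}\label{V}
\cV=\{Y\in\D_\fg(A)\mid j^*Y\in\cE\}.
\end{equation}
For (3), apply Theorem~\ref{thm:firstrow} to the sequence $\cE\to[\cE,\cM(B)]\to\cM(B)$ of \eqref{glue}.

For (4), consider the functor
\[
i_*\colon\cM(B)/\D_\fg(B)\longrightarrow[\cE,\cM(B)]/\cV=\cW/\cL .
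\]
By Lemma~\ref{lem:bounds} and Proposition~\ref{prop:trunc}(a), every morphism from $i_*\cM(B)$ to $\cV$ factors through $i_*\D_\fg(B)$. So the functor is fully faithful by Lemma~\ref{lem:verdier}, and its image is a triangulated subcategory.

Let $X\in[\cE,\cM(B)]$. By Proposition~\ref{prop:trunc}(b), there is $Y\in\D_\fg(A)$ with $j^*Y\cong j^*X$. By \eqref{V}, $Y\in\cV$. Hence $i^*Y\in\cM(B)$, and in $\cW/\cL$ we have
\[
j_!j^*X\cong j_!j^*Y\cong i_*i^*Y[-1].
\]
Thus both $j_!j^*X$ and $i_*i^*X$ lie in the image, and therefore so does $X$.
\end{proof}

By Section~\ref{ss:idem}, the theorem applies to every idempotent $e$ of a non-positive proper dg algebra. So the assumption $Ae\in\per(eAe)$ made in \cite[Section 4.4]{JYZ} is no longer needed to compare $\D_\sg(A)$ with $\D_\sg(eAe)$.

\begin{Cor}
In Theorem~\ref{thm:four}, assume that $i_*\D_\fg(B)\subset\per(A)$. Then $\D_\sg(A)\simeq\D_\sg(C)/\cK$, and there is an equivalence up to direct summands $\cK\to\D_\agk(B)$.
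\end{Cor}

\begin{proof}
We have $\cL=0$. Also $\D_\fg(B)=i^*i_*\D_\fg(B)\subset\per(B)$, so $\D_\sg(B)=0$. Now use (1)--(4).
\end{proof}

\section{A counterexample for proper dg algebras}

In this section $k$ is any field. We show that the last assertion of Theorem~\ref{thm:main} fails for general proper dg algebras, whichever adapted subcategory is chosen.

\begin{Thm}\label{thm:counter}
There is a recollement \eqref{rec} with $B=k$, and with $A$ and $C$ finite-dimensional dg algebras concentrated in degrees $0$ and $1$, such that for no adapted subcategory $\cE$ is the sequence of Theorem~\ref{thm:main} short exact up to direct summands.
\end{Thm}

\subsection{The exterior algebra on one generator}
Let $\Lambda=k[\epsilon]/(\epsilon^2)$, with $|\epsilon|=1$ and zero differential. For a dg $\Lambda$-module $V$ put $\delta(v)=(-1)^{|v|}v\epsilon$ and
\[
\Phi_t(V)=(V[[t]],\,d+t\delta),\qquad |t|=0,
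\]
where power series are formed in each degree.

The module $k$ has the semi-free resolution $F=\bigoplus_{n\ge0}x_n\Lambda$, with $|x_n|=0$, $dx_n=-x_{n-1}\epsilon$ and $x_{-1}=0$. Using $F$ and its analogue for left modules, we find
\begin{equation}\label{koszul}
\RHom_\Lambda(k,V)\cong\Phi_t(V),\qquad V\lten_\Lambda k\cong\Phi_t(V)[t^{-1}]/\Phi_t(V).
\end{equation}
In particular $\mathrm{End}_{\D(\Lambda)}(k)=k[[t]]$, where $t$ acts on $F$ by $x_n\mapsto x_{n-1}$.

\begin{Lem}\label{lem:koszul}
Let $V\in\D_\fg(\Lambda)$.
\begin{itemize}
\item[(a)] $\Phi_t(V)$ is homotopy equivalent over $k[[t]]$ to a bounded complex of free modules of finite rank.
\item[(b)] If $V\lten_\Lambda k\in\D_\fg(k)$, then $\Phi_t(V)[t^{-1}]$ is acyclic.
\end{itemize}
\end{Lem}

\begin{proof}
(a) Choose a $k$-linear contraction of $(V,d)$ onto $\h^*(V)$, with homotopy $h$, and extend it to power series. The operators $1\pm t\delta h$ are invertible. So the homological perturbation lemma (see \cite{Cr}) gives a $k[[t]]$-linear homotopy equivalence between $\Phi_t(V)$ and $\h^*(V)[[t]]$, the latter with a perturbed differential.

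(b) By (a) and \eqref{koszul}, the cohomology of $\Phi_t(V)[t^{-1}]$ is finitely generated over $k[[t]]$. As $t$ acts invertibly on it, it is zero.
\end{proof}

\subsection{The dg algebra $C$}
Let $\Theta$ be the Kronecker algebra, whose modules $V$ are pairs of linear maps $a,b\colon V_1\to V_2$. Let $P_i$ be the projective module with $\Hom_\Theta(P_i,V)=V_i$, and write $a,b\colon P_2\to P_1$ for the corresponding morphisms.

Put $\Gamma=\Theta\otimes_k\Lambda$. A dg $\Gamma$-module is a pair of morphisms $a,b\colon V_1\to V_2$ of dg $\Lambda$-modules. We regard complexes of left or right $\Theta$-modules as dg $\Gamma$-modules on which $\epsilon$ acts by zero. We need two such modules.
\begin{itemize}
\item Let $W=(P_2\xra{a}P_1)$, placed in degrees $0$ and $1$. We make it a dg $\Lambda$-$\Gamma$-bimodule by letting $\epsilon$ act on the left by $b$.
\item Let $N$ be the two-dimensional left $\Theta$-module which is the cokernel of the injective map $\Hom_\Theta(b,\Theta)$.
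\end{itemize}
For a dg $\Gamma$-module $V$ we have
\begin{equation}\label{VN}
V\lten_\Gamma N\cong\Cone(V_1\xra{b}V_2)\lten_\Lambda k .
\end{equation}
The only cohomology of $W$ is the representation $k\rightrightarrows k$ with $a=0$ and $b=1$. Hence $W\lten_\Gamma N=0$.

Define
\[
C=\begin{pmatrix}\Gamma&0\\W&\Lambda\end{pmatrix},
\]
with diagonal idempotents $f_1$ and $f_2$. We regard dg modules over $\Gamma$ or $\Lambda$ as dg $C$-modules through the two diagonal projections. In particular, $N$ is a left dg $C$-module. Let $M$ be the right dg $C$-module given by the $\Lambda$-module $k$.

Let $V$ be a dg $\Gamma$-module and $U$ a dg $\Lambda$-module. Then $V=V\lten_\Gamma f_1C$. The exact sequence $0\to W\to f_2C\to\Lambda\to0$ gives a triangle in $\D(C)$, natural in $U$:
\[
U\lten_\Lambda W\to U\lten_\Lambda f_2C\to U\to .
\]
Since $f_2N=0$ and $W\lten_\Gamma N=0$, we get
\begin{equation}\label{tensorN}
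V\lten_CN\cong V\lten_\Gamma N,\qquad U\lten_CN=0 .
\end{equation}
Since $Uf_1=0$ and $Vf_2=0$, the same triangle for $M$ gives
\[
\RHom_C(M,U)\cong\RHom_\Lambda(k,U),\qquad \RHom_C(M,V)[1]\cong\RHom_\Gamma(F\otimes_\Lambda W,V).
\]
In particular $\mathrm{End}_{\D(C)}(M)$ is a power series ring, whose variable we call $s$.

Now $F\otimes_\Lambda W$ is a two-term complex of projective $\Theta$-modules, with differential $x_n\otimes w\mapsto x_n\otimes aw-x_{n-1}\otimes bw$. So $\RHom_\Gamma(F\otimes_\Lambda W,V)$ is the complex of $\Theta$-linear maps from $F\otimes_\Lambda W$ to $\Phi_t(V)$. We obtain $k[[s]]$-linear isomorphisms
\begin{equation}\label{homM}
\begin{aligned}
\RHom_C(M,U)&\cong\Phi_s(U),\\
\RHom_C(M,V)[1]&\cong\Cone\big(\Phi_t(V_1)[[s]]\xra{a-sb}\Phi_t(V_2)[[s]]\big).
\end{aligned}
\end{equation}

By the \emph{rank} of a $k[[s]]$-module $T$ we mean $\dim_{k((s))}T[s^{-1}]$.

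\begin{Lem}\label{lem:rank}
If $K\in\D_\fg(C)$ and $K\lten_CN\in\D_\fg(k)$, then the $k[[s]]$-module $\h^*\RHom_C(M,K)$ has finite rank.
\end{Lem}

\begin{proof}
There is an exact sequence $0\to V\to K\to U\to0$ with $V=Kf_1\in\D_\fg(\Gamma)$ and $U=Kf_2\in\D_\fg(\Lambda)$. By \eqref{homM} and Lemma~\ref{lem:koszul}(a), $\h^*\RHom_C(M,U)$ has finite rank. It remains to treat the total cohomology $T$ of the cone in \eqref{homM}.

Put $E_i=\h^*(\Phi_t(V_i))[t^{-1}]$, a finite-dimensional vector space over $k((t))$. By \eqref{tensorN} and \eqref{VN}, Lemma~\ref{lem:koszul}(b) applies to the cone of $b\colon V_1\to V_2$. So $b\colon E_1\to E_2$ is bijective.

Let $R=k[[s,t]]$, with field of fractions $\Omega$. The natural map
\[
\Phi_t(V_i)\otimes_{k[[t]]}R\longrightarrow\Phi_t(V_i)[[s]]
\]
is a homotopy equivalence by Lemma~\ref{lem:koszul}(a), because the two additive functors involved agree on free modules of finite rank. Hence $T$ is finitely generated over $R$. Moreover, after tensoring with $\Omega$, the map in \eqref{homM} induces on cohomology
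\[
a-sb\colon E_1\otimes_{k((t))}\Omega\longrightarrow E_2\otimes_{k((t))}\Omega .
\]
This is bijective, because $\det(b^{-1}a-s)$ is a non-zero polynomial in $s$ and $s\in\Omega$ is transcendental over $k((t))$.

Therefore $T$ is annihilated by a non-zero element of $R$. Write this element as $s^rg$ with $g\notin sR$. By Weierstrass division, $R/(g)$ is finitely generated over $k[[s]]$. Since $T[s^{-1}]$ is finitely generated over $(R/(g))[s^{-1}]$, the rank of $T$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
Put
\[
A=\begin{pmatrix}k&M\\N&C\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix},
\]
with $MN=0=NM$. This dg algebra has dimension $18$ and is concentrated in degrees $0$ and $1$.

We have $Ae=M\oplus C$ and $eA=N\oplus C$, and $M\lten_CN=0$ by \eqref{tensorN}. So $AeA$ is stratifying, and Section~\ref{ss:idem} gives a recollement with $B=A/AeA=k$. Write $S=i_*k$. For $K\in\D(C)$ we have
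\begin{equation}\label{jshriek}
(j_!K)(1-e)\cong K\lten_CN .
\end{equation}
The first triangle of \eqref{tri} for $(1-e)A$ is $j_!M\to(1-e)A\to S\to$. For $G\in\D(A)$ it yields a natural exact sequence
\[
\h^0(G(1-e))\to\Hom_{\D(C)}(M,j^*G)\xra{\partial_G}\Hom_{\D(A)}(S[-1],G)\to\h^1(G(1-e)).
\]
In particular, $\partial_G$ has finite-dimensional cokernel if $G\in\D_\fg(A)$.

Let $Z$ be the simple $\Theta$-module $0\rightrightarrows k$, viewed as a dg $A$-module through $A\to C\to\Gamma\to\Theta$. Put $X=Z[-2]$ and $Y=Z[1]$. By \eqref{tensorN}, \eqref{VN} and \eqref{koszul}, the complex $j^*Z\lten_CN\cong k\lten_\Lambda k$ is a vector space of countably infinite dimension, placed in degree $0$. Since $Z(1-e)=0$, it follows from \eqref{tri} and \eqref{jshriek} that
\[
i_*i^*X\cong\bigoplus_{n\ge0}S[-1].
\]
Also $\partial_Y$ is bijective, and $\Hom_{\D(C)}(M,j^*Y)=k[[s,t]]$ by \eqref{homM}. Let
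\[
\varphi\colon i_*i^*X\to Y
\]
be the morphism whose $n$th component is $\partial_Y(t^n)$.

Let $\cE$ be adapted. Suppose that $\varphi$ factors through a morphism $G\to Y$ with $G\in\D_\fg(A)$ and $j^*G\in\cE$. Then $j_!j^*G\in\D_\fg(A)$, so by \eqref{jshriek} Lemma~\ref{lem:rank} applies to $j^*G$. Hence the image $I$ of
\[
\Hom_{\D(C)}(M,j^*G)\longrightarrow\Hom_{\D(C)}(M,j^*Y)=k[[s,t]]
\]
is a $k[[s]]$-submodule of finite rank.

Each $\partial_Y(t^n)$ lifts to $G$, and $\partial_G$ has finite-dimensional cokernel. So there is a finite-dimensional subspace $J\subset k[[s,t]]$ such that all $t^n$ lie in $I+J$. This is impossible, since the $t^n$ are linearly independent over $k[[s]]$.

Thus the criterion of Lemma~\ref{lem:criterion} fails. By Proposition~\ref{prop:abstract}(b), the functor from the quotient of $\D_\sg(A)/j_!\cK$ by $\D_\sg(B)=0$ to $\D_\sg(C)/\cK$ is not fully faithful. \qed

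\begin{Rem}
The example shows that the condition on $C$ in Theorem~\ref{thm:main}(a) cannot be dropped. We do not know whether the condition on $B$ can be dropped when $C$ is non-positive.
\end{Rem}

\section{An analogue for the AGK-category}\label{s:agk}

For AGK-categories the two rows exchange their roles, and the defect lies on the side of $B$. In contrast with \cite[Theorem 5.1]{JYZ}, the next result assumes \eqref{H}, but does not require the recollement to extend.

\begin{Thm}
Let \eqref{rec} be a recollement satisfying \eqref{H}, with $\D_\fg(A)\subset\per(A)$ and $\D_\fg(C)\subset\per(C)$. Then $\D_\fg(B)\subset\per(B)$. Let $\cK\subset\D_\agk(B)$ be the thick subcategory generated by $i^*\D_\fg(A)$. Then $i_*$ induces a fully faithful functor $\cK\to\D_\agk(A)$, and
\[
\D_\agk(C)\xra{\ j_!\ }\D_\agk(A)/i_*\cK\xra{\ i^*\ }\D_\agk(B)/\cK
\]
is short exact up to direct summands.
\end{Thm}

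\begin{proof}
Put $\cE=\thick(i^*\D_\fg(A))$. Then $\D_\fg(B)=i^*i_*\D_\fg(B)\subset\cE\subset\per(B)$. For $X\in\D_\fg(A)$, both $X$ and $j_!j^*X$ are perfect. So $i_*\cE\subset\per(A)$ by \eqref{tri}. The functor $\cK\to\D_\agk(A)$ is fully faithful by Lemma~\ref{lem:bounds}, Proposition~\ref{prop:trunc}(a) and Lemma~\ref{lem:verdier}.

The middle term of the sequence is $\per(A)/\cS$, where $\cS=\thick(\D_\fg(A)\cup i_*\cE)$. We have $j^*\cS\subset\D_\fg(C)$. By \eqref{tri}, $\cS$ contains $j_!j^*\D_\fg(A)$, which is $j_!\D_\fg(C)$ by Proposition~\ref{prop:trunc}(b). Any morphism $j_!Q\to S$ with $S\in\cS$ factors through $j_!j^*S$. So the first functor is well defined, and it is fully faithful by Lemma~\ref{lem:verdier}.

To identify the quotient, apply Lemma~\ref{lem:third} to the sequence of Theorem~\ref{thm:neeman}(a), with $\cV=\thick(\cS\cup j_!\per(C))$. Here $\thick(i^*\cV)=\cE$.
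\end{proof}

\section{An application to arbitrary rings}\label{s:rings}

Finally, we drop all finiteness assumptions over the base and take $k=\mathbb Z$. The \emph{big singularity category} of a ring $A$ is $\D_\Sg(A)=\D^b(\Mod A)/\mathrm K^b(\Proj A)$.

\begin{Thm}\label{thm:rings}
Let $A$, $B$ and $C$ be rings related by a recollement \eqref{rec}.
\begin{itemize}
\item[(a)] Let $\cK\subset\D_\Sg(C)$ be the thick subcategory generated by the objects $j^*P$ with $P\in\Proj A$. Then $j_!$ induces a fully faithful functor $\cK\to\D_\Sg(A)$, and there is a short exact sequence
\[
\D_\Sg(B)\xra{\ i_*\ }\D_\Sg(A)/j_!\cK\xra{\ j^*\ }\D_\Sg(C)/\cK .
\]
\item[(b)] If the three rings are right coherent and $j^*A$ has finitely presented cohomology modules, then the conclusion of Theorem~\ref{thm:intro} holds, with $\fmod$ denoting finitely presented modules.
\end{itemize}
\end{Thm}

\begin{proof}
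In each case we verify the hypotheses of Proposition~\ref{prop:abstract}, including that of part (c).

The functors $i^*$, $i_*$, $j_!$ and $j^*$ preserve direct sums, and they send the free module of rank one into $\D^-$. So there is $c$ such that each of them sends $\D^{\le n}$ into $\D^{\le n+c}$ for all $n$. By adjunction, $i^!$ and $j_*$ preserve $\D^+$.

(a) The categories $\D^b(\Mod ?)$ satisfy \eqref{F} by Lemma~\ref{lem:detect}. If $\Sigma$ is a ring and $\thick(T)=\per(\Sigma)$, then $\mathrm K^b(\Proj\Sigma)$ is the thick subcategory generated by the direct sums of copies of $T$. This gives the first two conditions of \eqref{P}.

For the third, let $M\in\D^b(\Mod C)$. Brutal truncation of a projective resolution gives triangles $Q_n\to M\to R_n\to$ with $Q_n\in\mathrm K^b(\Proj C)$ and $R_n\in\D^{\le-n}(C)$. If $P\in\mathrm K^b(\Proj A)$, then $\Hom(P,j_!R_n)=0$ for large $n$. So every morphism $P\to j_!M$ factors through $j_!Q_n$.

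Let $X,Y\in\D^b(\Mod A)$. Any morphism $i^*X\to i^!Y$ factors through the bounded complex $\tau_{\ge n}i^*X$ for $n\ll0$. So Lemma~\ref{lem:criterion} applies with $\cE=0$. For $M\in\D^b(\Mod C)$, the two triangles in the proof of Proposition~\ref{prop:trunc}(b) produce a bounded $X$ with $j^*X\cong M$. Hence the sequence of bounded derived categories is short exact.

(b) We identify $\D^-(\fmod ?)$ with the subcategory of $\D^-(?)$ of complexes with finitely presented cohomology modules, and similarly for $\D^b(\fmod ?)$. Objects of $\D^-(\fmod ?)$ admit triangles as in \eqref{approx}. So each of the four functors above preserves $\D^-(\fmod ?)$ as soon as it sends perfect complexes into it.

This is clear for $i^*$ and $j_!$, and it holds for $j^*$ by assumption. By \eqref{tri}, $i_*i^*A\in\D^-(\fmod A)$, so it also holds for $i_*$. Together with Lemma~\ref{lem:detect} and $i^*i_*\cong\mathrm{id}$, this gives \eqref{F} for the categories $\D^b(\fmod ?)$. Condition \eqref{P} follows from Theorem~\ref{thm:neeman}. The criterion of Lemma~\ref{lem:criterion} for $\cE=0$ is checked as in (a), since now $\tau_{\ge n}i^*X\in\D^b(\fmod B)$.

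It remains to prove density. Let $M\in\D^b(\fmod C)$, put $L=i^!j_!M$, and consider the triangle $i_*L\to j_!M\to j_*M\to$. Choose $n$ with $j_*M\in\D^{\ge n+1}(A)$, and put $Z=\tau_{\le n}j_!M\in\D^-(\fmod A)$. The morphism $Z\to j_!M$ lifts to $u\colon Z\to i_*L$, and the cone of $u$ lies in $\D^+(A)$ by the octahedral axiom.

So for $m\ll0$ the morphism $i_*\tau_{\le m}L\to i_*L$ factors through $u$. Applying $i^*$ and then $\tau_{\le m}$, we see that $\tau_{\le m}L$ is a direct summand of $\tau_{\le m}i^*Z$. Thus $\tau_{\le m}L\in\D^-(\fmod B)$, and
\[
X=\Cone(i_*\tau_{\le m}L\to j_!M)
\]
lies in $\D^-(\fmod A)$. The triangle $i_*\tau_{>m}L\to X\to j_*M\to$ shows that $X$ is bounded below and that $j^*X\cong M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Every $eAe$-submodule $U$ of $Ae$ satisfies $U=(UA)e$, so $Ae$ is a noetherian $eAe$-module. In particular $eAe$ is right noetherian, and Theorem~\ref{thm:rings}(b) applies to the recollement of Section~\ref{ss:idem}. Here $j^*A=Ae$ and $j_!j^*A\cong AeA$.
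\end{proof}

\end{document}
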